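# A short proof of the Landau–Peierls formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Briet, Cornean and Savoie computed the zero-temperature orbital susceptibility of a Bloch electron gas, for insulators and for metals, and deduced the Landau–Peierls formula at low density. We give a short proof of their theorem, including the thermodynamic limit. The key observation is that Fukuyama's four-resolvent formula is an exact identity in every bounded domain and at every field strength, and that it follows from two commutator relations. The proof applies to bounded potentials and overlapping bands, and improves the low-density error from $o(k_F)$ to $O(k_F^3)$.

## 1. Introduction

### 1.1 Setting

Let $V\in L^\infty(\mathbb R^3)$ be real and $\mathbb Z^3$-periodic. After shifting the energy we assume $V\ge1$. Put
$$p=-i\nabla,\qquad \Pi=(p_1,\;p_2-\omega x_1,\;p_3).$$
Let $H_L(\omega)=\frac12\Pi^2+V$ on $\Lambda_L=(-L/2,L/2)^3$, with Dirichlet conditions. This operator is unitarily equivalent to the symmetric-gauge operator of [BCS]. For $\beta>0$ and $\mu\in\mathbb R$, set
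$$F(z)=\beta^{-1}\log\big(1+e^{\beta(\mu-z)}\big),\qquad f(z)=-F'(z)=\frac1{1+e^{\beta(z-\mu)}}.$$
The pressure is $P_L=L^{-3}\operatorname{Tr}F(H_L(\omega))$, and $P=\lim_{L\to\infty}P_L$.

For $k\in\Omega^*=\mathbb R^3/2\pi\mathbb Z^3$, let $v=p+k$ and $h(k)=\frac12v^2+V$ on $L^2(\mathbb R^3/\mathbb Z^3)$. The eigenvalues of $h(k)$ are $E_1(k)\le E_2(k)\le\cdots$, and the integrated density of states is
$$n(E)=(2\pi)^{-3}\sum_j\big|\{k:E_j(k)\le E\}\big|.$$
At $\omega=0$, standard Floquet theory gives $P_L\to\int F\,dn$, so the density is $\int f\,dn$.

Fix a density $\rho>0$, and let $\mu_\beta$ be the unique solution of $\int f\,dn=\rho$. The susceptibility of [BCS] is $(e/c)^2\chi(\beta,\rho)$, where
$$\chi(\beta,\rho)=\partial_\omega^2P\,\big|_{\omega=0,\ \mu=\mu_\beta}.$$

### 1.2 The theorem

All coefficients come from one function,
$$T(k,z)=\operatorname{Tr}\Big[\big(v_1(h(k)-z)^{-1}\,v_2(h(k)-z)^{-1}\big)^2\Big].$$
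It is meromorphic in $z$, with poles only at the $E_j(k)$. Let $r_j(k)$ be its residue at $E_j(k)$, divided by the multiplicity of that eigenvalue.

If $\varepsilon(k)$ is a simple eigenvalue, we write $\varepsilon_1,\varepsilon_{12},\dots$ for its partial derivatives in $k$. Let $\tau(k)$ be the coefficient of $(z-\varepsilon(k))^{-2}$ in the Laurent series of $T(k,\cdot)$ at $\varepsilon(k)$, and put
$$\mathcal F=\varepsilon_{12}^2+\varepsilon_2\varepsilon_{112}-2\tau. \tag{1}$$

Call an energy $E$ *regular* if, whenever $E_j(k)=E$, this eigenvalue is simple and $\nabla E_j(k)\neq0$. Energies in a gap are regular. Finally, let $\Gamma$ be the positively oriented boundary of the half-strip $\{\operatorname{Re}z\ge0,\ |\operatorname{Im}z|\le1/\beta\}$.

**Theorem.**

**(a)** *The limit $P$ exists and is $C^2$ in $\omega$, and $\partial_\omega^2P_L\to\partial_\omega^2P$ uniformly in $\omega\in\mathbb R$. Moreover,*
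$$\partial_\omega^2P\big|_{\omega=0}=\frac1{2(2\pi)^3}\int_{\Omega^*}\Phi(k)\,dk,\qquad \Phi(k)=\frac1{2\pi i}\int_\Gamma f(z)\,T(k,z)\,dz. \tag{2}$$

**(b)** *The Fermi energy $E_F=\lim_{\beta\to\infty}\mu_\beta$ exists. Suppose it is regular. Let $S_F=\{k:E_F\in\sigma(h(k))\}$, which may be empty. Near $S_F$, let $\varepsilon(k)$ be the eigenvalue closest to $E_F$. Then $\chi_0(\rho)=\lim_{\beta\to\infty}\chi(\beta,\rho)$ exists, and*
$$\chi_0(\rho)=-\frac1{12(2\pi)^3}\Bigg\{\int_{S_F}\frac{\varepsilon_{11}\varepsilon_{22}-\varepsilon_{12}^2-3\mathcal F}{|\nabla\varepsilon|}\,d\sigma-6\int_{\Omega^*}\sum_{j:\,E_j(k)\le E_F}r_j(k)\,dk\Bigg\}. \tag{3}$$
*The last integrand is bounded, and it is continuous off $S_F$.*

**(c)** *The Hessian $\alpha=(\partial_i\partial_jE_1(0))$ is positive definite, and $E_F$ is regular for small $\rho$. As $k_F=(6\pi^2\rho)^{1/3}\to0$,*
$$\chi_0(\rho)=-\frac{\alpha_{11}\alpha_{22}-\alpha_{12}^2}{24\pi^2(\det\alpha)^{1/3}}\;k_F+O(k_F^3). \tag{4}$$

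Section 7 deduces the three parts of [BCS, Theorem 1.2] in their original form. It also shows that the effective-mass expression printed there tacitly takes the field along a principal axis of $\alpha$. Formula (4) needs no such assumption.

### 1.3 Previous work and what is new

The formula goes back to Landau [L] and Peierls [P]. Kjeldaas and Kohn [KK] proposed that it becomes exact at low density. Angelescu, Bundaru and Nenciu [ABN] treated the free gas rigorously, and Helffer and Sjöstrand [HS] developed a rigorous theory based on the Peierls substitution.

To my knowledge, the only previous proof of the full theorem is that of Briet, Cornean and Savoie [BCS]. It has four main ingredients:

1. gauge-invariant magnetic perturbation theory for resolvent kernels;
2. a separately proved interchange of field derivatives and the thermodynamic limit (see also [BCL, BS]);
3. a convergence theorem for multiple sums over bands [CN], for which [BCS] require $V\in C^{23}$;
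4. a case-by-case residue computation in a fourfold sum over bands.

In physics, (2) is Fukuyama's formula [F], obtained formally from a long-wavelength vector potential. Ogata and Fukuyama [OF] decomposed it into the Landau–Peierls term and three other contributions. The idea of extracting the Peierls term from (2) comes from this literature.

The new steps here are an exact finite-volume form of Fukuyama's formula (Proposition 1) and the resulting short proof of the thermodynamic limit (Section 4). They replace ingredients 1 and 2. We never expand in a Bloch basis, so ingredient 3 is not needed, and ingredient 4 reduces to one Laurent expansion.

The result is also stronger. The potential need only be bounded, several bands may cross the Fermi level, one of the two families of volume coefficients in [BCS] can be taken to be zero, and the error in (4) is $O(k_F^3)$.

We use no result of [BCS] or of the other papers just cited. The outside tools are textbook facts [K, RS, S1, S2]: Floquet theory, Hölder's inequality for the Schatten norms $\|\cdot\|_q$, the diamagnetic inequality, perturbation theory for a simple eigenvalue, positivity of ground states, and the Morse lemma.

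## 2. Resolvent bounds

We consider $H=\frac12\Pi^2+V$ in two geometries:

- a bounded open set $M\subset\mathbb R^3$, with $\Pi$ as above and form domain $H_0^1(M)$;
- a torus $M=\mathbb T_\ell=\mathbb R^3/\ell\mathbb Z^3$, $\ell\in\mathbb N$, with $\Pi=p+k$ and form domain $H^1(M)$.

Let $\mathfrak q$ be the quadratic form of $H$, and put
$$G=H^{-1},\qquad R=(H-z)^{-1},\qquad A_j=\Pi_jR,\qquad T_M(z)=\operatorname{Tr}\big[(A_1A_2)^2\big].$$

The diamagnetic inequality states that $|G\phi|\le(1-\frac12\Delta)^{-1}|\phi|$ pointwise, where $\Delta$ is the Laplacian of $\mathbb R^3$ or of the torus. The operator on the right is convolution with an $L^2$ function. By Plancherel's theorem, the norm of that function is bounded independently of $\ell$. Hence
$$\|1_WG\|_2^2\le C|W|\qquad\text{for measurable }W\subset M. \tag{5}$$

Since $\mathfrak q(G\phi)=\langle\phi,G\phi\rangle$, we have $(\Pi_jG)^*\Pi_jG\le2G$. Thus $\|\Pi_jG\|^2\le2$ and, by min–max, $\|\Pi_jG\|_4^4\le4\|G\|_2^2$. Put $\kappa=1+|z|\,\|R\|$. The identity $R=G(1+zR)$ gives
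$$\|R\|_2\le C\kappa|M|^{1/2},\qquad \|A_j\|\le C\kappa,\qquad \|A_j\|_4\le C\kappa|M|^{1/4},\qquad |T_M|\le C\kappa^4|M|. \tag{6}$$
The constants are absolute. On $\Gamma$ we have $\kappa\le C_\beta(1+|z|)$, while $F$ and $f$ decay exponentially. So all integrals over $\Gamma$ below converge absolutely.

The case $M=\mathbb T_1$ gives $T(k,z)$. A Neumann series shows that it is jointly smooth on $\{(k,z):z\notin\sigma(h(k))\}$. In particular, $\Phi$ is continuous.

## 3. An exact formula in finite volume

**Proposition 1.** *For every bounded open $M\subset\mathbb R^3$ and every $\omega\in\mathbb R$,*
$$\partial_\omega^2\operatorname{Tr}F(H)=\frac1{4\pi i}\int_\Gamma f(z)\,T_M(z)\,dz. \tag{7}$$

*Proof.* Write $X=x_1$, $Y=x_2$ and $B=A_2$. These operators are bounded. The domain of $H$ is $\{u\in H_0^1:\Delta u\in L^2\}$. It does not depend on $\omega$, and $X$ and $Y$ preserve it.

**Step 1: differentiation in $\omega$.** Replacing $\omega$ by $\omega+t$ replaces $R$ by $R(1-tXB+\frac12t^2X^2R)^{-1}$. Therefore
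$$\partial_\omega^2R=2RXBXB-RX^2R. \tag{8}$$
By (6) and Hölder's inequality, this operator is continuous in $\omega$ and polynomially bounded on $\Gamma$, both in trace norm.

It follows that $F(H)=-\frac1{2\pi i}\int_\Gamma FR\,dz$ is $C^2$ in operator norm, with a second derivative that is continuous in trace norm. Since $F(H)$ is trace class for every $\omega$, Taylor's formula shows that its first derivative is trace class too, and that
$$\partial_\omega^2\operatorname{Tr}F(H)=-\frac1{2\pi i}\int_\Gamma F\,\operatorname{Tr}(\partial_\omega^2R)\,dz. \tag{9}$$

**Step 2: two commutators.** From $i[H,x_j]=\Pi_j$ we get $i[x_j,R]=R\Pi_jR$. Hence
$$i[X,B]=BA_1,\qquad i[Y,B]=B^2-R. \tag{10}$$
The first relation gives $T_M=-\operatorname{Tr}([X,B]^2)$.

Let a prime denote $\partial_z$, so that $B'=BR$. By (6), a product containing both $B$ and $B'$ is trace class. We may therefore expand and use cyclicity:
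$$T_M'=-2\operatorname{Tr}\big([X,B'][X,B]\big)=-4\operatorname{Tr}(XBXBR)+2\operatorname{Tr}\big(X^2(B^2)'\big).$$
The second relation in (10) gives
$$X^2(B^2)'=X^2R^2+i[Y,K],\qquad K=X^2B'.$$
In particular, $[Y,K]$ is trace class.

Its trace is zero, by the following argument of Helton and Howe [HH]. Taking adjoints shows that $[Y,\operatorname{Re}K]$ and $[Y,\operatorname{Im}K]$ are trace class. They have zero diagonal in eigenbases of the compact self-adjoint operators $\operatorname{Re}K$ and $\operatorname{Im}K$, respectively.

Comparing with (8), we obtain
$$T_M'=-2\operatorname{Tr}(\partial_\omega^2R).$$
Insert this in (9) and integrate by parts, using $F'=-f$. ∎

Each term of (8) contains two factors of $X$, whose norm grows with the box. In (7) these factors have cancelled, and (6) bounds the result by a constant times the volume.

## 4. The thermodynamic limit

We compare $M$ with an open subset $\tilde M$. Let $\tilde H$ be the operator defined by restricting $\mathfrak q$ to $H_0^1(\tilde M)$. Two cases are needed:

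- $\tilde M\subset M\subset\mathbb R^3$;
- $\tilde M=\Lambda_\ell\subset M=\mathbb T_\ell$, with $\Pi=p$.

Put $\theta=\min(1,\operatorname{dist}(\cdot,\partial\tilde M))$ on $\tilde M$ and $\theta=0$ elsewhere. Let $W=\{x\in M:\theta(x)<1\}$.

**Lemma 2.** *For $z\in\Gamma$,*
$$|T_M(z)-T_{\tilde M}(z)|\le C_\beta(1+|z|)^6\,|M|^{3/4}|W|^{1/4},$$
*where $C_\beta$ does not depend on $M$, $\tilde M$ or $\omega$.*

*Proof.* Extend the resolvents $\tilde G,\tilde R$ of $\tilde H$ by zero to $L^2(M)$. Put $D=G-\tilde G$, and let $u=D\phi$ with $\phi\in L^2(M)$. Then
$$\mathfrak q(w,u)=0\qquad\text{for all }w\in H_0^1(\tilde M).$$

First take $w=\theta^2u$. The product rule gives Caccioppoli's inequality,
$$\|\theta u\|^2\le\mathfrak q(\theta u)=\operatorname{Re}\mathfrak q(\theta^2u,u)+\tfrac12\|u\nabla\theta\|^2\le\tfrac12\|1_Wu\|^2.$$
Thus $\|u\|^2\le\frac32\|1_Wu\|^2$. Sum over an orthonormal basis of vectors $\phi$, and apply (5) to $G$ and $\tilde G$. This yields $\|D\|_2^2\le C|W|$.

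Next take $w=\tilde G\phi$. This gives $\mathfrak q(D\phi)=\mathfrak q(G\phi,D\phi)=\langle\phi,D\phi\rangle$. Hence $D^2\le D$ and $(\Pi_jD)^*\Pi_jD\le2D$, and so
$$\|D\|_4+\|\Pi_jD\|_4\le C|W|^{1/4}.$$

The equations $R=G+zGR$ and $\tilde R=\tilde G+z\tilde G\tilde R$ imply $R-\tilde R=(1+zR)D(1+z\tilde R)$. Therefore
$$\|A_j-\tilde A_j\|_4=\big\|(\Pi_jD+zA_jD)(1+z\tilde R)\big\|_4\le C_\beta(1+|z|)^3|W|^{1/4}.$$
Now replace the four factors of $T_M$ one at a time, using Hölder's inequality and (6). ∎

**Proof of part (a).** Here constants may depend on $\beta$ and $\mu$. Let $\ell\in\mathbb N$ and $L\ge\ell$. Take $M=\Lambda_L$, and let $\tilde M$ be the union of those cubes $\Lambda_\ell+\ell m$, $m\in\mathbb Z^3$, that lie in $M$. If there are $\nu$ such cubes, then
$$\nu\ell^3=L^3\big(1+O(\ell/L)\big),\qquad |W|\le CL^3\big(\ell^{-1}+\ell/L\big).$$
A translation followed by a gauge transformation identifies $\Pi$ and $V$ on each cube with $\Pi$ and $V$ on $\Lambda_\ell$. Hence $T_{\tilde M}=\nu T_{\Lambda_\ell}$. By (6), (7) and Lemma 2,
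$$\sup_\omega|\partial_\omega^2P_L-\partial_\omega^2P_\ell|\le C\big(\ell^{-1}+\ell/L\big)^{1/4}.$$
So $\partial_\omega^2P_L$ is uniformly Cauchy as $L\to\infty$.

By complex conjugation $P_L$ is even in $\omega$, and it converges at $\omega=0$. Integrating twice from $0$ shows that $P$ exists, is $C^2$, and satisfies $\partial_\omega^2P=\lim\partial_\omega^2P_L$.

To identify the limit at $\omega=0$, apply Lemma 2 to $\Lambda_\ell\subset\mathbb T_\ell$, where $|W|\le6\ell^2$. The Bloch decomposition of $L^2(\mathbb T_\ell)$ gives $T_{\mathbb T_\ell}(z)=\sum_kT(k,z)$, summed over the $\ell^3$ points of $(2\pi/\ell)\mathbb Z^3$ in $\Omega^*$. Thus
$$\partial_\omega^2P_\ell\big|_{\omega=0}=\frac1{2\ell^3}\sum_k\Phi(k)+O(\ell^{-1/4}).$$
These Riemann sums converge to (2). ∎

## 5. Zero temperature

From now on $\mu=\mu_\beta$ and $\beta\to\infty$.

### 5.1 The Fermi energy

Put $E_-=\inf\{E:n(E)\ge\rho\}$ and $E_+=\sup\{E:n(E)\le\rho\}$, so that $E_-\le E_+$. We show that
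$$\mu_\beta\to E_F=\tfrac12(E_-+E_+). \tag{11}$$

At a fixed chemical potential $E$, the limit points of $\int f\,dn$ lie in $[n(E-0),n(E)]$. The density increases with the chemical potential, so every limit point $\mu_*$ of $\mu_\beta$ lies in $[E_-,E_+]$. This proves (11) if $E_-=E_+$.

Otherwise $n=\rho$ on $[E_-,E_+)$, and the density equation reads
$$\int_{(-\infty,E_-]}(1-f)\,dn=\int_{[E_+,\infty)}f\,dn.$$
By the definition of $E_\pm$, the measure $dn$ gives positive mass to $[E_--t,E_-]$ and to $[E_+,E_++t]$ for every $t>0$. Apply $\beta^{-1}\log$ to both sides, along a sequence with $\mu_\beta\to\mu_*$. The limit is $E_--\mu_*=\mu_*-E_+$, which proves (11).

### 5.2 Eigenvalues away from the Fermi energy

**Lemma 3.** *Let $K\subset\Omega^*$ be compact and let $0<a<E_F<b$. Suppose that $a,b\notin\sigma(h(k))$ for all $k\in K$. Then, uniformly on $K$,*
$$\Phi(k)=\sum_{j:\,E_j(k)<a}r_j(k)+\sum_{\lambda\in\sigma(h(k))\cap(a,b)}\operatorname*{Res}_{z=\lambda}\,(fT)+o(1).$$
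*The first sum is continuous on $K$.*

*Proof.* Cut the half-strip bounded by $\Gamma$ along $\operatorname{Re}z=a$ and $\operatorname{Re}z=b$. The middle piece gives the second sum.

The poles of $T$ are real. The poles of $f$ lie on the line $\operatorname{Re}z=\mu_\beta$, and $\mu_\beta\in(a,b)$ for large $\beta$. We may therefore widen the two outer pieces to $|\operatorname{Im}z|\le1$. Their boundaries $\gamma_-$ (left) and $\gamma_+$ (right) no longer depend on $\beta$. By (6), $|T|\le C(1+|z|)^4$ on both, uniformly in $k\in K$.

On $\gamma_+$ we have $|f(z)|\le2e^{-\beta(\operatorname{Re}z-\mu_\beta)}$ for large $\beta$, so that integral tends to zero. On $\gamma_-$ we have $f\to1$ uniformly. The limit $\frac1{2\pi i}\int_{\gamma_-}T\,dz$ is continuous in $k$ and equals the first sum. ∎

### 5.3 A simple eigenvalue

Let $\varepsilon(k)$ be a simple eigenvalue of $h(k)$ with unit eigenvector $u$. Put $\zeta=z-\varepsilon$ and write
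$$(h(k)-z)^{-1}=Q(z)-\zeta^{-1}|u\rangle\langle u|,$$
where $Q$ is holomorphic near $\varepsilon$. Define
$$s_{ij}(z)=\langle u,v_iQv_ju\rangle,\qquad s_{ijl}(z)=\langle u,v_iQv_jQv_lu\rangle,$$
and similarly for four indices. First- and second-order perturbation theory give
$$\varepsilon_i=\langle u,v_iu\rangle,\qquad \varepsilon_{ij}=\delta_{ij}-s_{ij}(\varepsilon)-s_{ji}(\varepsilon). \tag{12}$$

Sort the terms of $T$ by the number of factors $|u\rangle\langle u|$. Up to a function holomorphic near $\varepsilon$,
$$T=\frac{\varepsilon_1^2\varepsilon_2^2}{\zeta^4}-\frac{2\varepsilon_1\varepsilon_2(s_{12}+s_{21})}{\zeta^3}+\frac{s_{12}^2+s_{21}^2+2\varepsilon_1s_{212}+2\varepsilon_2s_{121}}{\zeta^2}-\frac{2(s_{1212}+s_{2121})}{\zeta}. \tag{13}$$
By (12), the Laurent coefficients of $\zeta^{-4}$ and $\zeta^{-3}$ are $\varepsilon_1^2\varepsilon_2^2$ and $2\varepsilon_1\varepsilon_2\varepsilon_{12}$. The next two are $\tau$ and the residue $r$, which (13) gives explicitly once the numerators are expanded in $\zeta$. Being contour integrals of $\zeta T$ and $T$, both are smooth in $k$.

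With $f$ and its derivatives evaluated at $\varepsilon(k)$, we therefore have
$$6\operatorname*{Res}_{z=\varepsilon}(fT)=f'''\varepsilon_1^2\varepsilon_2^2+6f''\varepsilon_1\varepsilon_2\varepsilon_{12}+6f'\tau+6fr.$$
Consider the vector field
$$Z=\big(f''\varepsilon_1\varepsilon_2^2+4f'\varepsilon_2\varepsilon_{12},\ -f'\varepsilon_2\varepsilon_{11},\ 0\big).$$
The chain rule gives
$$\operatorname{div}Z=f'''\varepsilon_1^2\varepsilon_2^2+6f''\varepsilon_1\varepsilon_2\varepsilon_{12}+f'\big(4\varepsilon_{12}^2+3\varepsilon_2\varepsilon_{112}-\varepsilon_{11}\varepsilon_{22}\big).$$
Subtracting and using (1), we find
$$6\operatorname*{Res}_{z=\varepsilon}(fT)=\operatorname{div}Z+f'g+6fr,\qquad g:=\varepsilon_{11}\varepsilon_{22}-\varepsilon_{12}^2-3\mathcal F. \tag{14}$$

### 5.4 Proof of part (b)

Since $E_F$ is regular and $\Omega^*$ is compact, every sufficiently small $\delta>0$ has the following property. Each $h(k)$ has at most one eigenvalue $\varepsilon(k)$ in $[E_F-2\delta,E_F+2\delta]$, counted with multiplicity, and $\nabla\varepsilon(k)\ne0$.

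Let $U$ be the set of $k$ for which this eigenvalue exists and $|\varepsilon(k)-E_F|\le\delta$. The set $U$ is compact, with smooth boundary $\{\varepsilon=E_F\pm\delta\}$. If $E_F$ lies in a gap, $U$ is empty for small $\delta$.

On the closure of $\Omega^*\setminus U$, apply Lemma 3 with $a,b=E_F\mp\delta/2$. It shows that $\Phi$ converges uniformly there to the continuous function $\sum_{E_j\le E_F}r_j$.

On $U$, apply Lemma 3 with $a,b=E_F\mp2\delta$. Together with (14), it gives, uniformly,
$$6\Phi=6\sum_{E_j<\varepsilon}r_j+6f(\varepsilon)\,r+f'(\varepsilon)\,g+\operatorname{div}Z+o(1),$$
where the sum is continuous on $U$. We integrate over $U$ and pass to the limit term by term.

- By dominated convergence, the first two terms contribute $6\int_U\sum_{E_j\le E_F}r_j\,dk$.
- The integral of $\operatorname{div}Z$ tends to zero, because $f'$ and $f''$ tend to zero at $E_F\pm\delta$.
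- By the coarea formula,
$$\int_Uf'(\varepsilon)\,g\,dk=\int_{E_F-\delta}^{E_F+\delta}f'(\lambda)\bigg(\int_{\varepsilon=\lambda}\frac{g\,d\sigma}{|\nabla\varepsilon|}\bigg)d\lambda\ \longrightarrow\ -\int_{S_F}\frac{g\,d\sigma}{|\nabla\varepsilon|}.$$
Indeed, the inner integral is continuous in $\lambda$, and $-f'$ is a probability density concentrating at $E_F$.

Substitution in (2) gives (3). The two descriptions of $\sum_{E_j\le E_F}r_j$, on $U$ and off it, also show that this sum is bounded and is continuous off $S_F$. ∎

## 6. Low density: proof of part (c)

**The bottom of the spectrum.** The lowest eigenvalue $E_0$ of $h(0)$ is simple and has a strictly positive $C^1$ eigenfunction $u$. We use the ground-state representation, as in Kirsch and Simon [KS]. For $k\in[-\pi,\pi]^3$ and $\phi\in H^1(\mathbb T_1)$,
$$\langle u\phi,(h(k)-E_0)u\phi\rangle=\tfrac12\int u^2\,|(p+k)\phi|^2\ \ge\ \tfrac12\Big(\frac{\min u}{\max u}\Big)^2|k|^2\,\|u\phi\|^2.$$
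Hence $k=0$ is the only minimum of $E_1$, the Hessian $\alpha$ is positive definite, and $\min E_2>E_0$.

**The correction $\mathcal F$ vanishes there.** Take $\varepsilon=E_1$, $k=0$ and $z=E_0$. The operator $Q(E_0)$ is self-adjoint and commutes with complex conjugation, and $u$ is real. Therefore
$$s_{12}=\langle\partial_1u,Q\,\partial_2u\rangle=s_{21}=:s.$$
Since $\nabla\varepsilon(0)=0$, equations (12) and (13) give $\varepsilon_{12}=-2s$ and $\tau=2s^2$. By (1),
$$\mathcal F(0)=4s^2-4s^2=0,\qquad\text{so}\qquad g(0)=\alpha_{11}\alpha_{22}-\alpha_{12}^2.$$

**Asymptotics.** The Morse lemma gives smooth coordinates $y$ near $k=0$ in which $E_1=E_0+\frac12|y|^2$. Write $dk=J(y)\,dy$. Then $J(0)=(\det\alpha)^{-1/2}$. Linear terms integrate to zero over balls and spheres, so for small $t>0$,
$$n\big(E_0+\tfrac12t^2\big)=\frac1{(2\pi)^3}\int_{|y|\le t}J\,dy=\frac{J(0)\,t^3}{6\pi^2}\big(1+O(t^2)\big).$$
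The integral is continuous and strictly increasing in $t$. So for small $\rho$, (11) gives $E_F=E_0+\frac12t^2$ with
$$t=J(0)^{-1/3}k_F+O(k_F^3).$$
This energy is regular.

The volume integral in (3) is $O(t^3)$, since $r_1$ is bounded near $0$. The surface integral equals
$$t^{-1}\int_{|y|=t}gJ\,d\sigma=4\pi\,g(0)J(0)\,t+O(t^3).$$
Hence
$$\chi_0(\rho)=-\frac{g(0)\,J(0)^{2/3}}{24\pi^2}\,k_F+O(k_F^3),$$
which is (4). ∎

## 7. The statement of Briet, Cornean and Savoie

Theorem 1.2 of [BCS] asserts formula (3), multiplied by $(e/c)^2$, with a volume integrand of the form
$$\sum_{j=1}^N1_{\{E_j\le E_F\}}\big(\mathfrak c_j+(E_j-E_F)\,\mathfrak d_j\big).$$
We take $\mathfrak d_j=0$ throughout.

**Part (i): insulators.** Here $E_F$ lies in the gap above the $N$th band, so $S_F$ is empty. Part (b) gives the formula and the continuity of the integrand, with $\mathfrak c_j=r_j$.

**Part (ii): metals.** Here $E_F$ lies inside the $N$th band and in no other band, and $\nabla E_N\ne0$ on $S_F$. This is the sense in which [BCS] use their hypothesis; see the display after their Assumption 4.1. Thus $E_F$ is regular, and $\varepsilon=E_N$ on $U$ for small $\delta$. Formula (3) is their formula, with $\mathfrak c_j=r_j$ and with $\mathcal F_N$ given by (1) wherever $E_N$ is simple (and zero elsewhere).

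Their statement also asks that each $\mathfrak c_j$ be continuous on $S_F$, and that the volume integrand be continuous on all of $\Omega^*$. Two changes achieve this without altering either integral.

First, replace each of $r_1,\dots,r_{N-1}$ by their mean, which is continuous on $U$ by Lemma 3. Second, choose $\eta\in C_c^\infty(-\delta,\delta)$ with $\eta(t)=t$ near $0$, and set
$$\mathfrak c_N=r_N-\operatorname{div}\Big(\eta(E_N-E_F)\,r_N\,\frac{\nabla E_N}{|\nabla E_N|^2}\Big).$$
The vector field is smooth, is supported in $U$, and vanishes on $S_F$. Its divergence therefore integrates to zero over $\{E_N\le E_F\}$. Moreover $\mathfrak c_N=0$ on $S_F$, so the integrand no longer jumps there.

**Part (iii): the Landau–Peierls formula.** Let $1/m_i^*$ be the eigenvalues of $\alpha$, and let the field direction be a principal axis, with mass $m_3^*$. Then $\alpha_{11}\alpha_{22}-\alpha_{12}^2=1/(m_1^*m_2^*)$, and (4) becomes
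$$\Big(\frac ec\Big)^2\chi_0(\rho)=-\frac{e^2}{24\pi^2c^2}\,\frac{(m_1^*m_2^*m_3^*)^{1/3}}{m_1^*m_2^*}\,k_F+O(k_F^3).$$
This is the formula of [BCS], with a sharper error term.

The alignment is implicit in [BCS], where $\alpha$ is diagonalized by a change of coordinates, and it cannot be dropped. For example, take $V=2+\cos2\pi(x_1+x_3)$. The ground state $u$ is a nonconstant function of $x_1+x_3$, so $p_2u=0$ and $p_1u=p_3u\ne0$. Put $\sigma=s_{11}(E_0)>0$. By (12), the eigenvalues of $\alpha$ are $1$, $1$ and $1-4\sigma$. But $\alpha_{11}\alpha_{22}-\alpha_{12}^2=1-2\sigma$, which is not a product of two of them. For a general orientation, the correct statement is (4).
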